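# All automorphisms of $\mathcal P(\lambda)/[\lambda]^{<\lambda}$ can be trivial

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every regular uncountable $\lambda$ we force, by ${<}\lambda$-directed closed forcing, that every automorphism of $\mathcal P(\lambda)/[\lambda]^{<\lambda}$ is induced by a permutation of $\lambda$. Thus $\lambda$ can be inaccessible or supercompact, or $\omega_1$ with CH, and $2^\lambda$ can be arbitrarily large. In the opposite direction, for every regular $\lambda\ge\omega$, adding Cohen subsets of $\lambda$ to any model adds a nowhere trivial automorphism. In particular, a single Cohen real adds a nowhere trivial automorphism of $\mathcal P(\omega)/\mathrm{Fin}$.

## 1. Introduction

Let $\lambda$ be an infinite regular cardinal and $\mathbb B_\lambda=\mathcal P(\lambda)/[\lambda]^{<\lambda}$. A set is *small* if it has size ${<}\lambda$. "Almost all" and $=^*$ mean up to a small set. We write $[a]$ for the class of $a\subseteq\lambda$, and $\Phi(a)$ for $\Phi([a])$.

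An automorphism $\Phi$ of $\mathbb B_\lambda$ is *trivial* if some $F:\lambda\to\lambda$ satisfies $\Phi(a)=[F^{-1}[a]]$ for all $a$. For uncountable $\lambda$, one can then take $F$ to be a permutation [KST, §2]. We call $\Phi$ *trivial on* $A$ if some injection $f:A\to\lambda$ satisfies $\Phi(b)=[f[b]]$ for all $b\subseteq A$. It is *densely trivial* if every unbounded set has an unbounded subset on which it is trivial. It is *nowhere trivial* if it is trivial on no unbounded set.

### Previous results

Rudin [R] showed that CH gives nontrivial automorphisms of $\mathbb B_\omega$. Shelah [Sh] showed that consistently there are none, and Dow [D] obtained this with $2^{\aleph_0}>\aleph_2$. The basic question for uncountable $\lambda$ is whether Shelah's theorem has an analogue.

Below the continuum, Martin's Axiom gives a positive answer. This is due to Larson and McKenney [LM] for $\omega_1$, and to Kellner, Shelah and Tănasie [KST] for all regular uncountable $\lambda<2^{\aleph_0}$. For inaccessible $\lambda$, the best result was the main theorem of [KST]: consistently $2^\lambda=\lambda^{++}$ and all automorphisms are *densely* trivial. To our knowledge, full triviality was not known to be consistent for any uncountable $\lambda=\lambda^{<\lambda}$.

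The main existence results for nontrivial automorphisms relevant here are the following.

* Kellner and Shelah [KS] found a nowhere trivial automorphism when $\lambda$ is inaccessible and $2^\lambda=\lambda^+$. They also forced one, by a specially designed iteration, with $2^\lambda$ large. Poór and Zhang [PZ] gave another forcing construction of a nontrivial automorphism at an inaccessible.
* Shelah and Steprāns [SS2] forced a nontrivial automorphism of $\mathcal P(\omega_1)/\mathrm{Fin}$ that is trivial on countable sets. By [LM, §3], cardinality-preserving automorphisms of this kind induce nontrivial automorphisms of $\mathbb B_{\omega_1}$.
* $\mathbb B_\omega$ has a nontrivial automorphism after adding $\kappa$ Cohen reals to a model of CH if $\kappa=\aleph_2$ (Shelah and Steprāns [SS1]), or more generally if $\kappa<\aleph_\omega$ (Brian and Dow [BD]). For larger $\kappa$, the proof in [BD] needs sage Davies trees, obtained from SCH and square principles.

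### New results

**Theorem A.** *Let $\lambda$ be regular and uncountable, and assume $\diamondsuit_\lambda$ and $2^\lambda=\lambda^+$. Let $\mu=\mu^\lambda\ge\lambda^{++}$. There is a ${<}\lambda$-directed closed, $\lambda^{++}$-cc forcing that preserves all cofinalities and forces that $2^\lambda=\mu$ and every automorphism of $\mathbb B_\lambda$ is trivial.*

For inaccessible $\lambda$, the restriction $\mu\geq\lambda^{++}$ is necessary by [KS].

**Theorem B.** *Let $\lambda\ge\omega$ be regular and $\kappa\ge1$. Then $\mathrm{Add}(\lambda,\kappa)$ forces that $\mathbb B_\lambda$ has a nowhere trivial automorphism of order two.*

Theorem B makes no assumption on the ground model. It removes all hypotheses from the existence statements of [SS1] and [BD], and inaccessibility from the consistency result of [KS]. It does not address the further result of [BD] on extending ground-model automorphisms.

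**Corollary C.** *For every regular uncountable $\lambda$, both the statement "every automorphism of $\mathbb B_\lambda$ is trivial" and its negation can be forced by ${<}\lambda$-directed closed forcing. The statement is consistent:*

1. *with $\lambda=\omega_1$ and CH, relative to ZFC;*
2. *with $\lambda$ inaccessible, relative to an inaccessible;*
3. *with $\lambda$ supercompact, relative to a supercompact.*

*Proof.* The negation is Theorem B. For the statement, first force $\diamondsuit_\lambda$ with $\mathrm{Add}(\lambda,1)$. Then force $2^\lambda=\lambda^+$ with $\mathrm{Add}(\lambda^+,1)$, which adds no subsets of $\lambda$. Now apply Theorem A with $\mu=\lambda^{++}$. The composition is ${<}\lambda$-directed closed and forces $\lambda^{<\lambda}=\lambda$, giving (1) and (2). For (3), begin by making the supercompactness of $\lambda$ indestructible under ${<}\lambda$-directed closed forcing [La]. ∎

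### Method

The forcing for Theorem A is a product of Silver-type forcings with $\lambda$ possible values in each cell. Its fusion uses a diamond sequence, an idea of Kanamori [Ka].

One coordinate of the generic can be decoded in two ways. The first lets a condition copy an arbitrary ground-model set onto many intervals, and gives local triviality (§§4–5). This use of partial functions goes back to [Sh] and also appears in [FS] and [KST]. The second decoding gives a Cohen set, which glues the local maps together (§6). A random real plays a similar role at $\omega$ in [FS]. The proofs use only standard facts about forcing.

## 2. Proof of Theorem B

Conditions in $\mathrm{Add}(\lambda,\kappa)$ are small partial functions from $\kappa\times\lambda$ to $2$. Let $G$ be generic over $V$. For $y<\lambda$, let $\pi_y$ be the automorphism of the poset that changes the value at $(0,y)$. Then $G_y=\pi_y[G]$ is also $V$-generic.

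In $V[G]$ define, for names $\tau$ of subsets of $\lambda$,
$$\Phi(\tau^G)=\big[\{y<\lambda: y\in\tau^{G_y}\}\big].$$

This is well defined on $\mathbb B_\lambda$. Indeed, if $\tau^G=^*\sigma^G$, some $p\in G$ forces $\tau\setminus\xi=\sigma\setminus\xi$ for some $\xi<\lambda$. Almost all $y$ satisfy $y\geq\xi$ and $(0,y)\notin\operatorname{dom}p$. For these $y$ we have $p\in G_y$, so $y\in\tau^{G_y}$ iff $y\in\sigma^{G_y}$.

Using names for intersections and complements, we see that $\Phi$ is a Boolean homomorphism. The set displayed above has the name
$$\tau^\sharp=\{(\check y,\pi_y p):p\Vdash\check y\in\tau\}.$$
Since $\pi_y$ is an involution, $y\in(\tau^\sharp)^{G_y}$ iff $y\in\tau^G$. Hence $\Phi\circ\Phi$ is the identity, and $\Phi$ is an automorphism. For $c=\{y:(\bigcup G)(0,y)=1\}$ we have
$$\Phi(c)=[\lambda\setminus c],\qquad\text{while}\qquad \Phi(a)=[a]\ \text{ for all }a\in \mathcal P(\lambda)\cap V.$$

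**Claim.** *Suppose $f\in V[G]$ is an injection from an unbounded subset of $\lambda$ into $\lambda$, with no fixed points. Then some $a\in V$ contains exactly one of $x,f(x)$ for unboundedly many $x$.*

*Proof.* If $2^\theta\ge\lambda$ in $V$ for some $\theta<\lambda$, then $\theta$ ground-model sets separate the points of $\lambda$. One of them works, since $\lambda$ remains regular.

Otherwise $\lambda^{<\lambda}=\lambda$ in $V$. By the $\lambda^+$-cc, $f$ is added by at most $\lambda$ coordinates, so we may assume the poset has size $\lambda$. Let $p\in G$ force that $\dot f$ is as described. In $V$, list the conditions below $p$ as $(p_i)_{i<\lambda}$, each appearing $\lambda$ times. Recursively choose $p_i'\le p_i$ and $x_i\ne y_i$, both different from all earlier $x_j,y_j$, such that $p_i'\Vdash\dot f(x_i)=y_i$. By density, $p_i'\in G$ for unboundedly many $i$. So $a=\{x_i:i<\lambda\}$ works. ∎

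Suppose $\Phi$ is trivial on $A$ via $f$. For $a\in \mathcal P(\lambda)\cap V$,
$$[f[a\cap A]]=\Phi(a)\wedge\Phi(A)=[a\cap f[A]].$$
So $x\in a\leftrightarrow f(x)\in a$ for almost all $x\in A$. By the Claim, $f(x)=x$ for almost all $x\in A$. Then
$$[A\cap c]=\Phi(A\cap c)=\Phi(A)\wedge\Phi(c)=[A\setminus c],$$
so $A$ is small. This proves Theorem B. ∎

## 3. The forcing for Theorem A

From now on $V$ satisfies the hypotheses of Theorem A. Let $\Sigma$ be the set of binary sequences of length ${<}\lambda$. By $\diamondsuit_\lambda$ we have $|\Sigma|=\lambda^{<\lambda}=\lambda$.

Call $Z\subseteq\mu\times\lambda$ *thin* if $|Z|\le\lambda$ and each column $\{\alpha:(\gamma,\alpha)\in Z\}$ is nonstationary.

**Definition.** $P$ is the set of functions from thin sets into $\Sigma$, with $q\le p$ iff $q\supseteq p$. The *support* of $p$ is the projection of $\operatorname{dom}p$ to $\mu$.

Two conditions are compatible iff their union is a function. A union of fewer than $\lambda$ thin sets is thin, so $P$ is ${<}\lambda$-directed closed. Since $2^\lambda=\lambda^+$, a $\Delta$-system argument on supports gives the $\lambda^{++}$-cc.

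Fix a generic $G\subseteq P$ and let $g=\bigcup G:\mu\times\lambda\to\Sigma$. By density,
$$g{\restriction}Z\in G\quad\text{for every thin }Z\in V.\tag{1}$$

### Fusion

The *game below* $p\in P$ has length $\lambda$. In round $\alpha$, player I plays a condition $p^*_\alpha\le p$, and player II answers with $r_\alpha\le p^*_\alpha$. Moves from different rounds need not be compatible.

**Lemma 3.1.** *Player I has a strategy such that, in every play following it:*

1. *$p^*_\alpha\setminus\big(p\cup\bigcup_{\xi<\alpha}r_\xi\big)$ is small for each $\alpha$;*
2. *there is $q\le p$ such that every $r_\alpha\setminus q$ is small, and $q$ forces that $\{\alpha:r_\alpha\in\dot G\}$ is stationary.*

*Proof.* By $\diamondsuit_\lambda$, fix functions $\sigma_\alpha:\alpha^3\to\Sigma$ such that every $F:\lambda^3\to\Sigma$ satisfies $F{\restriction}\alpha^3=\sigma_\alpha$ for stationarily many $\alpha$.

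On the side, I builds a $\subseteq$-increasing continuous sequence of conditions $p_\alpha$, with $p_0=p$. Once $p_\alpha$ is known, she picks $e_\alpha:\lambda\to\mu$ whose range contains its support. Put
$$w_\alpha=\{e_\xi(\eta):\xi,\eta<\alpha\},\qquad B_\alpha=w_\alpha\times(\alpha+1).$$
Her move $p_\alpha^*$ extends $p_\alpha$ to the cells $(\gamma,\zeta)\in B_\alpha\setminus\operatorname{dom}p_\alpha$ as follows.

* If $\zeta<\alpha$, the value is $\sigma_\alpha(\xi,\eta,\zeta)$ for some $\xi,\eta<\alpha$ with $e_\xi(\eta)=\gamma$.
* If $\zeta=\alpha$, the value is the empty sequence.

After II answers, she sets
$$p_{\alpha+1}=p_\alpha\cup\big(r_\alpha{\restriction}(\operatorname{dom}r_\alpha\setminus B_\alpha)\big).$$
This is a subset of $r_\alpha$, hence a condition. Clause 1 holds because $B_\alpha$ is small.

Let $q=\bigcup_{\alpha<\lambda}p_\alpha$. Its support is contained in $\bigcup_\alpha w_\alpha$. Suppose $\alpha$ is a limit and $\gamma\in w_\alpha$. The cell $(\gamma,\alpha)$ lies in $B_\xi$ for all $\xi\ge\alpha$, so it belongs to $\operatorname{dom}q$ only if it belongs to $\operatorname{dom}p_\xi$ for some $\xi<\alpha$. Diagonal unions of nonstationary sets are nonstationary, so $q\in P$. Also $r_\alpha\setminus q\subseteq r_\alpha{\restriction}B_\alpha$ is small.

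Now let $q_0\le q$ force that $\dot C$ is club. Build a $\subseteq$-increasing continuous sequence of conditions $(q_\iota)_{\iota<\lambda}$ and ordinals $\rho_\iota>\iota$ with
$$B_\iota\subseteq\operatorname{dom}q_{\iota+1},\qquad q_{\iota+1}\Vdash\rho_\iota\in\dot C.$$
Let $F(\xi,\eta,\zeta)$ be the value of $\bigcup_\iota q_\iota$ at $(e_\xi(\eta),\zeta)$. For club many limit ordinals $\alpha$,
$$\rho_\iota<\alpha\quad\text{and}\quad(e_\xi(\eta),\alpha)\notin\operatorname{dom}q_\iota\qquad\text{for all }\xi,\eta,\iota<\alpha.$$
Choose such an $\alpha$ with $F{\restriction}\alpha^3=\sigma_\alpha$. Then $q_\alpha\Vdash\alpha\in\dot C$. Moreover, $q_\alpha$ and $r_\alpha$ are compatible:

* outside $B_\alpha$, and on $\operatorname{dom}p_\alpha$, the condition $r_\alpha$ is contained in $q\subseteq q_\alpha$;
* on the remaining cells of $w_\alpha\times\alpha$, both are given by $\sigma_\alpha$;
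* on $w_\alpha\times\{\alpha\}$, the condition $q_\alpha$ is undefined.

So $q_\alpha\cup r_\alpha$ forces both $\alpha\in\dot C$ and $r_\alpha\in\dot G$. ∎

Player I will always follow this strategy, and we call $q$ the *outcome* of the play. Since $p$ is arbitrary, the outcomes in the applications below form dense sets.

For unbounded $J\subseteq\lambda$ in $V$, let $X_J=\mathcal P(J)\cap V$. We give it the topology with basic open sets
$$U(t,\delta)=\{a\in X_J:a\cap\delta=t\}\qquad(\delta<\lambda,\ t\subseteq J\cap\delta).$$
Both $X_J$ and $X_J\times X_J$ are homeomorphic to $X_\lambda$.

**Lemma 3.2.** *In $V[G]$:*

* *(a) cofinalities are preserved and $2^\lambda=\mu$;*
* *(b) every $f:\lambda\to\lambda$ agrees on a stationary set with some $h:\lambda\to\lambda$ in $V$;*
* *(c) neither $X_J$ nor $X_J\times X_J$ is a union of $\lambda$ nowhere dense sets.*

*Proof.* (a) Given a name $\dot f$ for a function from $\lambda$ to the ordinals, II lets $r_\alpha$ decide $\dot f{\restriction}\alpha$ to be some $f_\alpha$. The outcome forces $\dot f=\bigcup\{f_\alpha:r_\alpha\in\dot G\}$. So the range is covered by a ground-model set of size $\lambda$, and $\lambda^+$ is preserved. Closure and the chain condition preserve the other regular cardinals.

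There are at most $\mu^\lambda=\mu$ sequences $(r_\alpha,f_\alpha)_{\alpha<\lambda}$ with $f_\alpha\in\Sigma$, so $2^\lambda\le\mu$. The columns of $g$ are distinct, so $2^\lambda\geq\mu$.

(b) II lets $r_\alpha$ decide $\dot f(\alpha)$, and $h(\alpha)$ is the decided value.

(c) Let $\dot N_i$, $i<\lambda$, name nowhere dense subsets of $X_\lambda$. The intersection of a decreasing sequence of fewer than $\lambda$ basic sets is basic, both in $V$ and in the extension. So II can choose decreasing basic sets $U(t_\alpha,\delta_\alpha)$, with $\delta_\alpha\ge\alpha$, and moves $r_\alpha$ forcing that $U(t_\alpha,\delta_\alpha)$ misses $\bigcup_{i\le\alpha}\dot N_i$. The outcome forces that the point $\bigcup_\alpha t_\alpha\in X_\lambda$ lies in no $\dot N_i$. ∎

### Reading names over an intermediate model

For $M\subseteq\mu$ in $V$, let $P_M$ be the set of conditions with support contained in $M$. Write
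$$R=P_{\mu\setminus M},\qquad P=P_M\times R,\qquad G=G_M\times H,\qquad W=V[G_M].$$
Here $R$ is always the poset computed in $V$. We regard $P$-names as $R$-names in $W$ in the usual way. Forcing statements about conditions of $R$ refer to forcing over $W$.

Let $w\subseteq\mu\setminus M$ be in $V$, with $|w|\le\lambda$. Let $S_w$ be the set of small conditions with support contained in $w$, so $|S_w|\le\lambda$. For $q\in R$ put
$$S_w(q)=\{s\in S_w:\operatorname{dom}s\cap\operatorname{dom}q=\emptyset\}.$$

Let $\dot z\in W$ be an $R$-name for a subset of $\lambda$. We say that $q\in R$ *reads $\dot z$ on $w$* if, for every $y<\lambda$ and $q'\le q$ in $R$, there is $s\in S_w$ compatible with $q'$ such that $q\cup s$ decides "$y\in\dot z$". This property persists when $q$ is strengthened or $w$ is enlarged.

**Lemma 3.3.**

* *(a) For every $P$-name $\dot z$ for a subset of $\lambda$, some $q\in H$ reads $\dot z$ on some $w$.*
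* *(b) Suppose $q\in R$ reads an $R$-name $\dot z\in W$ on $w$, and forces that $\dot z$ is small. Then densely many $s\in S_w(q)$ satisfy $q\cup s\Vdash\dot z\subseteq\xi$ for some $\xi<\lambda$.*

*Proof.* (a) II lets $r_\alpha$ decide $\dot z\cap\alpha$. Take such a play whose outcome is in $G$, and let $q\in H$ be the part of the outcome outside $M$. Let $w$ be the union of the supports of the $r_\alpha$, minus $M$.

Given $q'\le q$ and $y$, let $H'\ni q'$ be $R$-generic over $W$. Then $G_M\times H'$ contains the outcome, so it contains some $r_\alpha$ with $\alpha>y$. The part of $r_\alpha\setminus q$ outside $M$ is the required $s$.

(b) Suppose there is no such $s$ below some $s_0$. Replacing $q$ by $q\cup s_0$, assume there is none at all. Then each set
$$O_\xi=\{s\in S_w(q):\text{for some }y\ge\xi,\ q\cup s\Vdash y\in\dot z\}$$
is dense open in $S_w(q)$. Indeed, given $s$, some $q'\le q\cup s$ forces $y\in\dot z$ for some $y\ge\xi$. Reading gives $s_1\in S_w$ compatible with $q'$ such that $q\cup s_1\Vdash y\in\dot z$. Then $s\cup(s_1\setminus q)\in O_\xi$.

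We show that some extension of $q$ in $R$ forces the generic to meet every $O_\xi$. This contradicts the smallness of $\dot z$.

Work in $V$. Choose a sequence of $P_M$-names $\dot O_\xi$ for the $O_\xi$, and $m_0\in G_M$ forcing that they are dense open. Given $m\le m_0$ in $P_M$, play the game below $m\cup q$. Player II will ensure that the part of each $r_\alpha\setminus q$ outside $M$ is small. By Lemma 3.1(1), player I's move then has the form
$$p^*_\alpha=m'\cup q\cup s,$$
where $m'\le m$ in $P_M$, and $s\in R$ is small with domain disjoint from $\operatorname{dom}q$.

The poset $S_w(q)$ remains ${<}\lambda$-closed after forcing with $P_M$. So II can find $m''\le m'$ in $P_M$ and $s'\in S_w(q)$ extending $s{\restriction}(w\times\lambda)$ such that
$$m''\Vdash s'\in\bigcap_{\xi\le\alpha}\dot O_\xi.$$
He plays $r_\alpha=m''\cup q\cup s\cup s'$. The outcome forces that $\dot H$ meets every $\dot O_\xi$. By density, the $M$-part of some such outcome lies in $G_M$. Its $R$-part is the required extension of $q$. ∎

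## 4. Local triviality on ground-model sets

We now work in $V[G]$. Call an ultrafilter *bounded* if it contains a small set. A *system on* $J$ is a family $\bar u=(u_y)_{y\in Y}$ of bounded ultrafilters on $J$, where $Y\subseteq\lambda$. For $a\subseteq J$ put
$$\bar u(a)=\{y\in Y:a\in u_y\}.$$
Small subsets of ground-model sets belong to $V$. So if $J\in V$, a bounded ultrafilter on $J$ is determined by its ground-model members.

In the next two lemmas, $J\in V$ is an unbounded subset of $\lambda$.

**Lemma 4.1.** *Let $\bar u,\bar v$ be systems on $J$ with the same index set. Suppose $\bar u(a)=^*\bar v(a)$ for all $a\in X_J$, and $\bar u(a)$ is small whenever $a$ is small. Then $u_y=v_y$ for almost all $y$.*

*Proof.* The closed sets $\{a\in X_J:\bar u(a)\setminus\xi=\bar v(a)\setminus\xi\}$, for $\xi<\lambda$, cover $X_J$. By Lemma 3.2(c), the set for some $\xi$ contains some $U(t,\delta)$. Almost all indices $y$ satisfy $y\ge\xi$ and $J\cap\delta\notin u_y\cup v_y$. For these $y$ and every $a\in X_J$,
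$$a\in u_y\iff t\cup(a\setminus\delta)\in u_y\iff t\cup(a\setminus\delta)\in v_y\iff a\in v_y.\qquad∎$$

The next lemma is a version of the principle that continuous liftings are trivial; compare [V].

**Lemma 4.2.** *Suppose $L:X_J\to\mathcal P(\lambda)$ preserves $\triangle$ and $\cap$ modulo small sets, and maps small sets to small sets. Let $L_y(a)\in\mathbb Z/2$ be the truth value of $y\in L(a)$, and suppose each $L_y$ is locally constant. Then there is a system $\bar u$ on $J$ with $L(a)=^*\bar u(a)$ for all $a\in X_J$.*

*Proof.* For $\xi<\lambda$, consider the set of pairs $(a,a')$ such that, for all $y\ge\xi$,
$$L_y(a\triangle a')=L_y(a)+L_y(a'),\qquad L_y(a\cap a')=L_y(a)L_y(a').$$
These sets are closed and cover $X_J\times X_J$. So the set for some $\xi$ contains some $U(t,\delta)\times U(t',\delta)$. Increase $\xi$ so that $L(t)\cup L(t')\subseteq\xi$. For $y\ge\xi$ and $a,a'\in X_J$ disjoint from $\delta$, we have
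$$L_y\big((t\triangle t')\cup(a\triangle a')\big)=L_y(t\cup a)+L_y(t'\cup a'),\tag{2}$$
$$L_y\big((t\cap t')\cup(a\cap a')\big)=L_y(t\cup a)\,L_y(t'\cup a').\tag{3}$$
Setting each of $a,a'$ in turn equal to $\emptyset$ in (2) gives
$$L_y(t\cup a)=L_y((t\triangle t')\cup a)=L_y(t'\cup a).$$
Setting $a'=a$ in (3) shows that $L_y((t\cap t')\cup a)$ has the same value. Thus (2) and (3) say that
$$\varphi_y(a)=L_y\big(t\cup(a\setminus\delta)\big)$$
is additive and multiplicative on $X_J$.

Since $\varphi_y$ is additive and constant near $\emptyset$, there is $\delta_y<\lambda$ with $\varphi_y(a)=\varphi_y(a\cap\delta_y)$ for all $a$. Hence $\varphi_y$ is zero, or is the characteristic function on $X_J$ of a bounded ultrafilter $u_y$. Let $Y=\{y\ge\xi:\varphi_y\ne0\}$. Then $L(a)=^*L(t\cup(a\setminus\delta))=^*\bar u(a)$. ∎

**Proposition 4.3.** *Suppose $\Psi:\mathcal P(\lambda)\to\mathbb B_\lambda$ preserves $\triangle$ and $\cap$ and vanishes on small sets. Let $A_i$, $i<\lambda$, be unbounded subsets of $\lambda$. Then there are a set $J\in \mathcal P(\lambda)\cap V$ meeting every $A_i$ in an unbounded set, and a system $\bar u$ on $J$, such that $\Psi(a)=[\bar u(a)]$ for all $a\in X_J$.*

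*Proof.* **Step 1: intervals.** Choose $f(\alpha)$ so that $[\alpha,f(\alpha))$ meets $A_i$ for every $i<\alpha$. Take $h\in V$ as in Lemma 3.2(b), and let $D\in V$ be the club of ordinals closed under $h$. For $\alpha\in D$, let $\alpha'$ be the next element of $D$, and let $I_\alpha=[\alpha,\alpha')$. Since $h(\alpha)<\alpha'$, the set
$$T=\{\alpha\in D:I_\alpha\text{ meets }A_i\text{ for every }i<\alpha\}$$
is stationary.

**Step 2: a fresh coordinate.** Choose $\psi:\mathcal P(\lambda)\to\mathcal P(\lambda)$ with $\Psi(a)=[\psi(a)]$. Take a name $\dot\psi$ for it which every condition forces to preserve $\cap$ modulo small sets.

For each $a\in X_\lambda$, choose in $V$ a nice name for $\dot\psi(\check a)$. By $2^\lambda=\lambda^+$ in $V$ and the $\lambda^{++}$-cc, these are all $P_M$-names for a single $M\in V$ of size $\lambda^+$. Use the notation $W,R,H$ of §3 for this $M$, and write $b_a=\psi(a)\in W$ for $a\in X_\lambda$.

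Fix $\beta\in\mu\setminus M$. Let $\dot c$ be the canonical name for
$$\bigcup_{\alpha\in D}\{x\in I_\alpha:g(\beta,\alpha)(x)\text{ is defined and equals }1\},$$
and let $\dot d$ name $\dot\psi(\dot c)$. By Lemma 3.3(a), some $q\in H$ reads $\dot d$ on some $w$.

Choose a club $C\subseteq D$ in $V$ with $\{\beta\}\times C$ disjoint from $\operatorname{dom}q$. There is a nonstationary $E\subseteq C$ in $V$ such that $E\cap T$ is unbounded. To see this, take $h'\in V$ agreeing unboundedly often with $\alpha\mapsto\min((T\cap C)\setminus(\alpha+1))$. Then let $E$ consist of the elements of $C$ not closed under $h'$.

Put $J=\bigcup_{\alpha\in E}I_\alpha$. It belongs to $V$ and meets each $A_i$ in an unbounded set.

**Step 3: copying ground-model sets.** For $a\in X_J$, let $p_a\in R$ have domain $\{\beta\}\times E$, with $p_a(\beta,\alpha)$ the characteristic function of $a$ restricted to $\alpha'$. Then $q\cup p_a$ forces $\dot c\cap J=a$. Hence
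$$q\cup p_a\Vdash\dot d\cap b_J=^*b_a.\tag{4}$$
The set $S=S_w(q\cup p_a)$ does not depend on $a$. For $\delta\in D$, let $p_a^\delta=p_a{\restriction}(\{\beta\}\times\delta)$. This depends only on $a\cap\delta$.

Say that $s\in S$ *computes $y$ at $a$* if $q\cup p_a^\delta\cup s$ decides "$y\in\dot d$" for some $\delta\in D$. Then:
$$\text{for all }a\in X_J\text{ and }y<\lambda,\text{ densely many }s\in S\text{ compute }y\text{ at }a.\tag{5}$$
Indeed, given $s$, reading yields $s_1\in S_w$ compatible with $q\cup p_a\cup s$ such that $q\cup s_1$ decides "$y\in\dot d$". Since $s_1$ is small, $s\cup(s_1\setminus(q\cup p_a))$ computes $y$ at $a$.

For $s\in S$ and $\xi<\lambda$, let
$$X(s,\xi)=\{a\in X_J:\ q\cup p_a\cup s\Vdash(\dot d\triangle b_a)\cap b_J\subseteq\xi\}.$$
The condition $q\cup p_a$ reads $(\dot d\triangle b_a)\cap b_J$ on $w$, because $b_a,b_J\in W$. By (4) and Lemma 3.3(b):
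$$\text{for each }a\in X_J,\text{ densely many }s\in S\text{ satisfy }a\in\textstyle\bigcup_{\xi}X(s,\xi).\tag{6}$$

**Step 4: a continuous lifting.** By (6) and Lemma 3.2(c), some $X(s,\xi)$ is dense in a basic set $U=U(t,\delta_0)$. Fix these $s$, $\xi$ and $U$.

Let $a\in U$ and $y\in b_J\setminus\xi$. All extensions of $s$ that compute $y$ at $a$ give the same answer. For suppose two of them compute $y$ at $a$, using a common $\delta\in D$. Choose $a^*\in X(s,\xi)$ with $a^*\cap\delta=a\cap\delta$. Then $p_a^\delta\subseteq p_{a^*}$, so both answers equal the truth value of $y\in b_{a^*}$.

For $a\in U$, let $L(a)$ be the set of $y\in b_J\setminus\xi$ for which this answer is positive. Each answer exists by (5) and uses only a bounded part of $a$. So the truth value of $y\in L(a)$ is locally constant on $U$.

We claim that $L(a)=^*b_a$. By (6), $a\in X(s',\xi')$ for some $s'\supseteq s$ and $\xi'\ge\xi$. For $y\in b_J\setminus\xi'$, extend $s'$ to compute $y$ at $a$. The answer must be the truth value of $y\in b_a$. Since $b_a\setminus b_J$ is small, the claim follows.

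Thus $a\mapsto L(t\cup(a\setminus\delta_0))$ represents $\Psi$ on all of $X_J$, and Lemma 4.2 applies to it. ∎

## 5. Local triviality on all sets

Fix an automorphism $\Phi$ of $\mathbb B_\lambda$ in $V[G]$. Theorem B shows that, in general, the action of an automorphism on ground-model sets does not determine it. Here it does, because of (1).

**Proposition 5.1.** *Let $J\in V$ be an unbounded subset of $\lambda$. Let $\bar u=(u_y)_{y\in Y}$ be a system on $J$ with $\Phi(a)=[\bar u(a)]$ for all $a\in X_J$. Then $\Phi(a)=[\bar u(a)]$ for all $a\subseteq J$ in $V[G]$, and almost all $u_y$ are principal.*

*Proof.* Suppose the equation fails for some $a\subseteq J$. Both sides preserve complements relative to $J$ and $\Phi(J)=[Y]$. So, replacing $a$ by $J\setminus a$ if necessary, we have $\Phi(a)\not\le[\bar u(a)]$. Shrink $a$ to a preimage under $\Phi$ of $\Phi(a)\setminus[\bar u(a)]$. We now have an unbounded $a\subseteq J$ with
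$$\Phi(a)\wedge[\bar u(a)]=0.\tag{7}$$

**Step 1: attach to each element of $a$ a witness for its membership.** By Lemma 3.3(a) with $M=\emptyset$, some $q\in G$ reads a name $\dot a$ for $a$ on some $w$. In $V$ define
$$K=\{(x,s)\in J\times S_w:\ s\text{ is compatible with }q\text{ and }q\cup s\Vdash x\in\dot a\}.$$
By reading and genericity, $x\in a$ iff $(x,s)\in K$ for some $s\subseteq g$. For each $x\in a$ choose such a pair $k(x)=(x,s_x)$. The map $k:a\to K$ is injective, and $|K|=\lambda$.

Identify $K$ with $\lambda$ by a bijection in $V$. Apply Proposition 4.3 to $\Psi(b)=\Phi(k^{-1}[b])$, with every $A_i=k[a]$. We get $N\subseteq K$ in $V$ such that $a_1=k^{-1}[N]$ is unbounded, and a system $\bar v=(v_y)_{y\in Y'}$ on $N$ such that
$$\Phi(k^{-1}[b])=[\bar v(b)]\qquad\text{for all }b\in\mathcal P(N)\cap V.\tag{8}$$
In particular, $0\ne[Y']=\Phi(a_1)\le\Phi(a)\le[Y]$. Removing a small set from $Y'$, we may assume by (7) that $Y'\subseteq Y$ and that $a\notin u_y$ for all $y\in Y'$.

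Let $\pi:N\to J$ be the first projection. For $b\in X_J$, (8) gives
$$[\bar v(\pi^{-1}[b])]=\Phi(a_1\cap b)=[Y'\cap\bar u(b)].$$
By Lemma 4.1, $u_y$ is the image of $v_y$ under $\pi$ for almost all $y\in Y'$. For those $y$ we have $\pi^{-1}[a]\notin v_y$. Therefore
$$\{(x,s)\in N:s\not\subseteq g\}\in v_y\quad\text{for almost all }y\in Y'.\tag{9}$$

On the other hand, for $r\in G$ let
$$N_r=\{(x,s)\in N:s\text{ is incompatible with }r\}.$$
This set is in $V$, and $k^{-1}[N_r]=\emptyset$. By (8),
$$\text{for each }r\in G,\quad N_r\notin v_y\text{ for almost all }y\in Y'.\tag{10}$$

**Step 2: (9) and (10) are contradictory.** In $V$, write $w$ as an increasing union of small sets $w_\alpha$, $\alpha<\lambda$. Let $Q_\alpha=w_\alpha\times\alpha$.

For each $\alpha$, use (9), and (10) with $r=g{\restriction}Q_{\alpha+1}$, to choose $y_\alpha\in Y'\setminus\alpha$ and a small $T_\alpha\in v_{y_\alpha}$ with the following property: for every $(x,s)\in T_\alpha$, the condition $s$ disagrees with $g$ somewhere, but nowhere in $Q_{\alpha+1}$. Choose $f(\alpha)<\lambda$ so that the domains of all these $s$ lie in $Q_{f(\alpha)}$.

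By Lemma 3.2(b), some $h\in V$ agrees with $f$ unboundedly often. Let
$$Z=\bigcup_{\alpha<\lambda}\big(Q_{h(\alpha)}\setminus Q_{\alpha+1}\big)\in V.$$
This set is thin. Indeed, suppose $\delta$ is closed under $h$ and $\gamma\in w_\delta$. For $\alpha<\delta$ we have $(\gamma,\delta)\notin Q_{h(\alpha)}$, and for $\alpha\ge\delta$ we have $(\gamma,\delta)\in Q_{\alpha+1}$. So $(\gamma,\delta)\notin Z$.

By (1), $r=g{\restriction}Z\in G$. Whenever $h(\alpha)=f(\alpha)$, we have $T_\alpha\subseteq N_r$, and hence $N_r\in v_{y_\alpha}$. This contradicts (10) and proves the first assertion.

**Step 3: the ultrafilters are principal.** Suppose unboundedly many $u_y$ are nonprincipal. Each small set belongs to fewer than $\lambda$ of the $u_y$. So we can recursively choose an unbounded $Y_0\subseteq Y$ and pairwise disjoint small sets $E_y\in u_y$, for $y\in Y_0$, with each of these $u_y$ nonprincipal.

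Take $b\subseteq J$ with $\Phi(b)=[Y_0]$. For almost all $y\in Y_0$ we have $b\in u_y$. Pick one point of $b\cap E_y$ for each such $y$, and let $b'$ be the set of chosen points. Then $0\ne\Phi(b')\le[Y_0]$. But $b'$ meets each $E_y$ in at most one point, so $\bar u(b')\cap Y_0=\emptyset$, a contradiction. ∎

Let $\mathcal I$ be the family of unbounded $J\in\mathcal P(\lambda)\cap V$ for which there are $Y_J\subseteq\lambda$ and $f_J:Y_J\to J$ with
$$\Phi(a)=[f_J^{-1}[a]]\qquad\text{for all }a\subseteq J\text{ in }V[G].$$
Fix such an $f_J$ for each $J\in\mathcal I$. Propositions 4.3 and 5.1 give:

**Corollary 5.2.** *For any family of at most $\lambda$ unbounded subsets of $\lambda$, some $J\in\mathcal I$ meets each of them in an unbounded set.*

## 6. Gluing the local maps

The family $(f_J)_{J\in\mathcal I}$ is coded by a subset of $X_\lambda\times\lambda\times\lambda$, a ground-model set of size $\lambda^+$. By the $\lambda^{++}$-cc, it belongs to $W=V[G_M]$ for some $M\in V$ of size $\lambda^+$. Use the notation $R,H$ for this $M$, and fix $\beta\in\mu\setminus M$.

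This time we decode column $\beta$ differently. Let $\dot c$ name the set $c$ defined by
$$x\in c\iff g(\beta,\alpha)(x)=1,\ \text{ where $\alpha$ is least with }x\in\operatorname{dom}g(\beta,\alpha).$$
Such an $\alpha$ exists by density.

**Lemma 6.1.** *For every $r\in R$ there is $\delta<\lambda$ such that, for all distinct $x,x'\ge\delta$, some extension of $r$ forces $x\in\dot c$ and $x'\notin\dot c$.*

*Proof.* Let $\alpha$ be least with $(\beta,\alpha)\notin\operatorname{dom}r$. Let $\delta$ bound the lengths of the sequences $r(\beta,\zeta)$, $\zeta<\alpha$. Extend $r$ by placing at $(\beta,\alpha)$ a sequence with value $1$ at $x$ and $0$ at $x'$. ∎

Choose $d\subseteq\lambda$ with $\Phi(c)=[d]$, and a $P$-name $\dot d$ for it. For $J\in\mathcal I$, let $\dot z_J\in W$ be the $R$-name for
$$\{y\in Y_J:\ \text{exactly one of }y\in\dot d\text{ and }f_J(y)\in\dot c\text{ holds}\}.$$
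Since $[d\cap Y_J]=\Phi(c\cap J)=[f_J^{-1}[c]]$, all these sets are small in $W[H]$.

The sequence $(\dot z_J)_{J\in\mathcal I}$ belongs to $W$, so a single $q\in H$ forces that all $\dot z_J$ are small. By Lemma 3.3(a), we may assume that $q$ reads both $\dot c$ and $\dot d$ on some $w$. Then $q$ reads every $\dot z_J$ on $w$: first decide "$y\in\dot d$", then "$f_J(y)\in\dot c$".

For $s\in S_w(q)$ put
$$\mathcal I_s=\{J\in\mathcal I:\text{ for some }\xi<\lambda,\ q\cup s\Vdash\dot z_J\subseteq\xi\}.$$
By Lemma 3.3(b), $\mathcal I=\bigcup_s\mathcal I_s$.

For some $s$, the set $\{[J]:J\in\mathcal I_s\}$ is predense in $\mathbb B_\lambda$. Otherwise, for each $s$ choose an unbounded $A_s$ having small intersection with every member of $\mathcal I_s$. There are at most $\lambda$ sets $A_s$, so Corollary 5.2 gives a $J\in\mathcal I$ that belongs to no $\mathcal I_s$, a contradiction.

Fix such an $s$, let $r=q\cup s$, and take $\delta$ from Lemma 6.1. For each $y<\lambda$ there is at most one $x\ge\delta$ such that
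$$r\Vdash(y\in\dot d\leftrightarrow x\in\dot c).$$
Let $F(y)$ be this $x$ if it exists, and $0$ otherwise.

Let $J\in\mathcal I_s$. For almost all $y\in Y_J$, the condition $r$ forces $y\in\dot d\leftrightarrow f_J(y)\in\dot c$. Also $f_J(y)\ge\delta$ for almost all $y\in Y_J$, because $\Phi(J\cap\delta)=0$. Hence $F$ agrees with $f_J$ almost everywhere on $Y_J$.

Consequently, for every $a\subseteq\lambda$ in $V[G]$ and every $J\in\mathcal I_s$,
$$\Phi(a)\wedge\Phi(J)=[f_J^{-1}[a\cap J]]=[F^{-1}[a]\cap Y_J]=[F^{-1}[a]]\wedge\Phi(J).$$
Since $\Phi$ is an automorphism, $\{\Phi(J):J\in\mathcal I_s\}$ is predense. Therefore $\Phi(a)=[F^{-1}[a]]$ for every $a\subseteq\lambda$, and $\Phi$ is trivial.

Together with the properties of $P$ established in §3, this proves Theorem A. ∎

## 7. Questions

1. Is it consistent that, for all regular $\lambda$ simultaneously, every automorphism of $\mathbb B_\lambda$ is trivial?
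2. Does GCH imply that $\mathbb B_\lambda$ has a nontrivial automorphism for every successor cardinal $\lambda$?
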